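\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ao}{\mathbb A^1}
\newcommand{\barM}{\overline M}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\Aut}{Aut}

\title{Universality of Witten's top Chern class via reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite sum of classes $c\,\Delta^{g-1}\exp(\sum b_j\kappa_j)$ on $M_g$, such as the one given by a semisimple cohomological field theory, modulo the kernel of the $\lambda_g\lambda_{g-1}$-pairing. Suppose its top degree grows with the genus at a rate $s<1$. We prove that $s=1-2/h$ for an integer $h$, that the degree is at most $(1-2/h)(g-1)$ in every genus, and that the component of this degree is a multiple of Witten's $h$-spin class. No WDVV equation, homogeneity or unitarity is assumed.
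\end{abstract}

\maketitle

\section{Introduction}

In this paper, we prove a converse to the existence of Witten's top Chern class. Within a large class of tautological classes on $M_g$, taken up to numerical equivalence, every growth rate of the degree below one is that of an $r$-spin class, and every leading term is a multiple of that class.

The $r$-spin class is the virtual class of the Landau Ginzburg space $([\CC/\mu_r],x^r)$. It was proposed by Witten \cite{Wi}, and constructed by Polishchuk-Vaintrob \cite{PV}, Chiodo \cite{Chi} and Mochizuki \cite{Mo}. Fan-Jarvis-Ruan \cite{FJR} treated general Landau Ginzburg spaces. Chang-Li-Li \cite{CLL} obtained the narrow classes by cosection localization, and identified the algebraic construction with the analytic one. We write $W^r_g$ for the push-forward of the $r$-spin class to $\barM_g$, normalized as in \cite{PPZ2}. It has complex degree
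\[
D^r_g=\Bigl(1-\frac 2r\Bigr)(g-1).
\]

That this degree is so small has strong consequences. For $A(z)\in 1+z\CC[[z]]$, put
\[
\kappa(A)=\exp\Bigl(-\sum_{j\ge1}b_j\kappa_j\Bigr),\qquad\text{where }\ \log A(z)=\sum_{j\ge1}b_jz^j .
\]

\begin{defi}
An exponential family is a sequence of classes
\begin{equation}\label{family}
\Omega_g=\sum_{i=1}^n c_i\,\Delta_i^{g-1}\kappa(A_i)\in H^*(M_g,\CC),\qquad g\ge2,
\end{equation}
where $n\ge1$, the constants $c_i,\Delta_i$ are non-zero, and the pairs $(\Delta_i,A_i)$ are distinct.
\end{defi}

By Teleman's classification \cite{Te}, the restriction to $M_g$ of a semisimple cohomological field theory (CohFT) with unit is an exponential family in which the $c_i$ are positive integers. Pandharipande-Pixton-Zvonkine \cite{PPZ1,PPZ2} deformed $W^r_g$ to such a family by adding terms of lower degree. The components of degree above $D^r_g$ must then vanish, and for $r=3$ this vanishing gives Faber-Zagier relations. Janda \cite{Ja} showed that the relations obtained from degenerating semisimple CohFTs all follow from the $3$-spin relations.

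One may ask whether there are other classes of this kind, for instance an $r$-spin class with $r$ fractional. We answer this in the Gorenstein quotient of the tautological ring $RH^*(M_g)\subset H^*(M_g,\CC)$. For $\alpha\in RH^*(M_g)$, with any extension $\bar\alpha$ to $\barM_g$, let
\[
\langle\alpha\rangle_g=\int_{\barM_g}\bar\alpha\,\lambda_g\lambda_{g-1}.
\]
We write $\alpha\equiv0$ if $\langle\alpha\beta\rangle_g=0$ for all $\beta\in RH^*(M_g)$, and we write $[\alpha]_d$ for the component of complex degree $d$.

\begin{defi}
A real number $s\ge0$ bounds $\Omega$ if there is a constant $C$ such that $[\Omega_g]_d\equiv0$ whenever $d>sg+C$. The slope of $\Omega$ is the infimum of such $s$.
\end{defi}

The slope lies in $[0,1]$, because $\langle\,\cdot\,\rangle_g$ is concentrated in degree $g-2$.

\begin{theo}\label{main}
Let $\Omega$ be an exponential family of slope less than $1$. Then there is an integer $h\ge2$ with the following properties.
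\begin{enumerate}
\item The slope of $\Omega$ equals $1-2/h$.
\item For every $g\ge2$ and every $d>D^h_g$, we have $[\Omega_g]_d\equiv0$.
\item When $D=D^h_g$ is an integer, $[\Omega_g]_{D}\equiv\gamma_g\,W^h_g|_{M_g}$ for a unique $\gamma_g\in\CC$. If all $c_i$ are positive, then $\gamma_g\ne0$ for infinitely many $g$.
\end{enumerate}
Every integer $h\ge2$ occurs.
\end{theo}

Thus the possible slopes below one are $0,\frac13,\frac12,\frac35,\frac23,\dots$. The theorem applies to every family whose components of degree above $sg+C$, with $s<1$, are tautological relations. It also applies to semisimple CohFTs, and to graded theories that deform to them.

\begin{coro}\label{cohft}
Let $\Lambda$ be a CohFT with unit, whose state space has a basis $\{v_a\}$ such that $\Lambda_{g,m}(v_{a_1},\dots,v_{a_m})$ has pure complex degree $\hat c\,(g-1)+\sum q_{a_i}$, with $q_a$ real and $\hat c<1$. Suppose that the shift of $\Lambda$ along some vector in the span of $\{v_a: q_a<1\}$ is semisimple, and that $\Lambda_{g,0}|_{M_g}\not\equiv0$ for one $g\ge2$. Then $\hat c=1-2/h$ for an integer $h\ge 2$. Moreover, in every genus $g\ge2$ the class $\Lambda_{g,0}|_{M_g}$ is $\equiv$ to a multiple of $W^h_g|_{M_g}$.
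\end{coro}

The numbers $1-2/h$ are familiar from two earlier classifications. They are the values $\hat c<1$ allowed by unitarity of the $N=2$ superconformal algebra \cite{BFK}. They are also the charges of the irreducible, generically semisimple, polynomial Frobenius manifolds with positive degrees; this was conjectured by Dubrovin \cite{Du} and proved by Hertling \cite{He}. Theorem \ref{main} uses neither unitarity nor any genus zero structure. Its only input from $M_g$ is Faber's intersection number formula.

The proof has three steps. First, Faber's formula turns the pairings of $\Omega_g$ into residues on $n$ formal germs of curves. The passage from $A$ to a germ is the Laplace transform that Eynard \cite{Ey} uses for spectral curves. Second, when the slope is less than one, a Hankel determinant argument in the manner of Kronecker shows that the germs lie on an algebraic curve. This curve carries a function $w$ and a form $\omega$ such that all iterated primitives $\int w\,\omega$, $\int(\int w\,\omega)\omega,\dots$ are regular functions. Conditions of this type appear in the polynomial moment problem \cite{PM} and in \cite{Che}.

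The third step is arithmetic. The slope is $1-2/h$, where $h=b/a$ is a ratio of pole orders, a priori only a rational number. We reduce modulo a prime $p\equiv a \pmod b$. The first iterated primitive that is not $p$-integral yields a function in characteristic $p$ with zero differential, and a count of its zeros and poles forces $a=1$. Testing algebraicity against primes in arithmetic progressions goes back to Landau \cite{La}.

The result has two limits. It concerns the Gorenstein quotient, and Pixton \cite{Pi} has shown that the pairing on $RH^*(M_g)$ is not always perfect. So we do not determine the top degree of $\Omega_g$ in cohomology itself, and we do not decide whether the Faber-Zagier relations are complete. Also, we say nothing about theories without a semisimple deformation. In particular we do not prove that the classes of \cite{CLL} push forward to tautological classes for every Landau Ginzburg space.

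The residue formula is derived in \S2, and the algebraic curves are constructed in \S3. The integrality of $h$ is proved in \S4. In \S5 we compare the leading terms with Witten's class, and deduce Theorem \ref{main} and Corollary \ref{cohft}.

\section{Exponential families and residues}

\subsection{The pairing}
The class $\lambda_g\lambda_{g-1}$ vanishes on the normalization of every boundary divisor of $\barM_g$ (\cite{Fa}). The kernel of $H^*(\barM_g)\to H^*(M_g)$ is spanned by classes pushed forward from these normalizations. Hence $\langle\alpha\rangle_g$ does not depend on the extension $\bar\alpha$.

We quote two formulas. Let $\pi_m:\barM_{g,m}\to\barM_g$ be the forgetful map. By Kaufmann-Manin-Zagier \cite{KMZ} (see also \cite{Te}),
\begin{equation}\label{kmz}
\kappa(A)=\sum_{m\ge0}\frac1{m!}\,\pi_{m*}\prod_{i=1}^m\psi_i\bigl(1-A(\psi_i)\bigr).
\end{equation}
The second is Faber's formula \cite{Fa}, proved in \cite{GP,Gi} and again in \cite{BS}. For $g\ge2$ and positive integers $j_1,\dots,j_m$ with sum $g-2$,
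\begin{equation}\label{faber}
\int_{\barM_{g,m}}\lambda_g\lambda_{g-1}\prod_{i=1}^m\psi_i^{j_i+1}
=C_g\,\frac{(2g-3+m)!}{(2g-3)!\,\prod_i(2j_i+1)!!}.
\end{equation}
Here $C_g=\frac{(2g-3)!\,|B_{2g}|}{2^{2g-1}(2g)!}\ne0$, with $B_{2g}$ the Bernoulli number.

For a series $A=\sum a_kz^k$, put $\widehat A(x)=\sum a_kx^k/(2k+1)!!$. When $a_0=1$, formulas \eqref{kmz} and \eqref{faber} give
\begin{equation}\label{gen}
\langle\kappa(A)\rangle_g=C_g\,[x^{g-2}]\sum_{m\ge0}\binom{2g-3+m}{m}(1-\widehat A)^m
=C_g\Res_{x=0}\frac{dx}{(x\widehat A^{\,2})^{g-1}}.
\end{equation}

\subsection{The germ of a pair}
Fix a pair $(\Delta,A)$ and a square root of $\Delta$. With $y$ a formal variable and $x=y^2$, define
\begin{equation}\label{germ}
\omega=y\,dy,\qquad w_j=\Delta^{-1/2}\sum_{k\ge0}a_k\frac{y^{2j+2k+1}}{(2j+2k+1)!!}\quad(j\ge0),\qquad w=w_0 .
\end{equation}
Then $dw_{j+1}=w_j\,\omega$. The series $t=w^2=\Delta^{-1}x\widehat A(x)^2$ is a coordinate on the formal $x$-line. Put
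\[
f_j=w_j/w\in t^j\CC[[t]].
\]
For a partition $\mu=(\mu_1,\dots,\mu_l)$, possibly empty, put $f_\mu=\prod f_{\mu_a}$.

\begin{lemm}\label{separate}
We have
\begin{equation}\label{omega}
\omega=df_1+f_1\frac{dt}{2t}.
\end{equation}
The series $f_1\in\CC[[t]]$ determines the pair $(\Delta,A)$.
\end{lemm}

\begin{proof}
The formula is $\omega=d(wf_1)/w$. Since $dx=2\omega$, it determines $x$ as a series in $t$, and so $t=\Delta^{-1}x\widehat A^{\,2}$ as a series in $x$. As $\widehat A(0)=1$, this gives $\Delta$ and $\widehat A$.
\end{proof}

\subsection{The residue formula}
Let $U=1+\sum_{j\ge1}u_jz^j$ have indeterminate coefficients, and expand
\[
\kappa(U)=\sum_\mu u_{\mu_1}\cdots u_{\mu_l}K_\mu .
\]
The coefficients of $U$ and of $\log U$ are related by an invertible graded substitution. Therefore the classes $K_\mu$ with $|\mu|=k$ span the degree $k$ part of $RH^*(M_g)$.

\begin{prop}\label{residue}
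There are non-zero constants $C_{g,\mu}$, independent of $(\Delta,A)$, such that
\[
\Delta^{g-1}\langle\kappa(A)K_\mu\rangle_g=C_{g,\mu}\Res_{t=0}\frac{f_\mu\,\omega}{t^{g-1}}.
\]
\end{prop}

\begin{proof}
By \eqref{germ}, $\widehat{z^jA}=\Delta^{1/2}w_j/y=\widehat A f_j$. Hence $\widehat{AU}=\widehat A\cdot(1+\sum u_jf_j)$. Since $\kappa(A)\kappa(U)=\kappa(AU)$, formula \eqref{gen} gives
\[
\Delta^{g-1}\langle\kappa(A)\kappa(U)\rangle_g
=2C_g\Res_{t=0}\frac{\omega}{t^{g-1}\bigl(1+\sum u_jf_j\bigr)^{2g-2}}.
\]
Taking the coefficient of $u_{\mu_1}\cdots u_{\mu_l}$ gives the assertion, with
\[
C_{g,\mu}=2C_g\frac{(-1)^l(2g-3+l)!}{(2g-3)!\,|\Aut\mu|}.\qedhere
\]
\end{proof}

Now let $\Omega$ be the family \eqref{family}. We use one variable $t$ for all $n$ germs, mark the data of the $i$-th germ by a superscript, and define
\[
T_\mu(t)=\sum_{i=1}^n c_i\,f^{(i)}_\mu\,\frac{\omega^{(i)}}{dt}\in\CC[[t]].
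\]

\begin{coro}\label{poly}
Suppose $s<1$ bounds $\Omega$, and let $\rho=1/(1-s)$. Then every $T_\mu$ is a polynomial of degree at most $\rho|\mu|+C'$, with $C'$ independent of $\mu$.
\end{coro}

\begin{proof}
By Proposition \ref{residue}, the coefficient of $t^{g-2}$ in $T_\mu$ is a multiple of $\langle\Omega_gK_\mu\rangle_g$. This number involves only $[\Omega_g]_{g-2-|\mu|}$. It therefore vanishes once $g-2-|\mu|>sg+C$, that is, once $g>\rho(|\mu|+C+2)$.
\end{proof}

\section{Admissible curves}

\subsection{The family of an admissible curve}

\begin{defi}\label{adm}
An admissible curve is a smooth connected affine complex curve $X$, with an involution $\iota$, a regular $1$-form $\omega$, and regular functions $w=w_0,w_1,w_2,\dots$, such that
\begin{enumerate}
\item $\iota^*w_j=-w_j$ and $dw_{j+1}=w_j\,\omega$ for all $j\ge0$;
\item the morphism $w:X\to\Ao$ is finite;
\item every zero of $w$ is simple, is fixed by $\iota$, and is a simple zero of $\omega$.
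\end{enumerate}
\end{defi}

Let $q$ be a zero of $w$. Since $q$ is fixed by $\iota$, all the $w_j$ vanish at $q$. The form $\omega=dw_1/w$ is $\iota$-invariant, so there is a local coordinate $y$ at $q$ with $\omega=y\,dy$ and $\iota^*y=-y$. Then $w$ is an odd series in $y$ with non-zero linear term. Consequently the expansions of the $w_j$ at $q$ are given by \eqref{germ} for a unique pair $(\Delta_q,A_q)$. We define
\[
\Omega^X_g=\sum_{w(q)=0}\Delta_q^{g-1}\kappa(A_q).
\]

We denote by $\bar X$ the smooth compactification of $X$, and call the points of $\bar X\setminus X$ the points at infinity. For a function or a form, $\pole_P$ is minus the order of vanishing at $P$. As before, $t=w^2$ and $f_j=w_j/w$; these are regular functions on $X$.

\subsection{Algebraization}

\begin{prop}\label{alg}
Let $\Omega$ be an exponential family of slope less than $1$. Then
$\Omega=\sum_{a}c'_a\,\Omega^{X_a}$ for a non-empty finite set of admissible curves $X_a$, where each $c'_a$ is one of the $c_i$. These curves have the following property. If $s<1$ bounds $\Omega$, then at every point $P$ at infinity of every $X_a$,
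\begin{equation}\label{growth}
\pole_P(f_1)\le\frac{\pole_P(t)}{1-s}.
\end{equation}
\end{prop}

\begin{proof}
Let $F=\CC((t))^n$ be the product algebra, and let $\Tr:F\to\CC((t))$ be the sum of the components. Consider the elements
\[
f_j=(f_j^{(i)})_i,\qquad e=(c_i\,\omega^{(i)}/dt)_i
\]
of $F$. The element $e$ is invertible. Let $R\subset F$ be the $\CC[t]$-algebra generated by all the $f_j$. It is spanned over $\CC[t]$ by the $f_\mu$, and $\Tr(ef_\mu)=T_\mu$. By Corollary \ref{poly}, we have $\Tr(eR)\subset\CC[t]$.

By Lemma \ref{separate} the components of $f_1$ are distinct. So $1,f_1,\dots,f_1^{n-1}$ is a basis of $F$ over $\CC((t))$. The Gram matrix
\[
H=\bigl(\Tr(ef_1^{k+l})\bigr)_{0\le k,l<n}
\]
has entries in $\CC[t]$ and non-zero determinant. The coordinate vector of $\varphi\in F$ in this basis is
\begin{equation}\label{coord}
H^{-1}\bigl(\Tr(e\varphi f_1^l)\bigr)_{0\le l<n}.
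\end{equation}
For $\varphi\in R$ it lies in $(\det H)^{-1}\CC[t]^n$. Thus $R$ is a finite $\CC[t]$-module. Further, $K=\CC(t)R$ is a reduced $\CC(t)$-algebra of dimension $n$, and $K\otimes_{\CC(t)}\CC((t))=F$.

Let $Y$ be the normalization of the $t$-line in $K$. It is a smooth affine curve, possibly disconnected, finite of degree $n$ over $\Ao$. It has $n$ points over $t=0$, and the projections $K\to\CC((t))$ are the expansions at these points. The $f_j$ are integral over $\CC[t]$, hence regular on $Y$. As $f_1$ vanishes over $t=0$, formula \eqref{omega} defines a regular form $\omega$ on $Y$, whose expansions are the $\omega^{(i)}$.

The functional $\varphi\mapsto\Tr(e\varphi)$ maps $K$ to $\CC(t)$. The trace forms of $K$ and $F$ are non-degenerate, so $e\in K$. Therefore $(c_i)_i=e\,dt/\omega$ is a rational function on $Y$. Its differential is zero, so it takes a constant value $c'_a$ on each component $Y_a$.

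Let $X_a\to Y_a$ be the double cover $w^2=t$, with covering involution $\iota$. The function $t$ has at least one zero on $Y_a$, and all its zeros are simple. So $X_a$ is smooth and connected. Put $w_j=wf_j$ and pull back $\omega$. The expansions at the zeros of $w$ are those in \eqref{germ}. Hence $X_a$ is admissible, and $\Omega=\sum c'_a\Omega^{X_a}$. This construction does not depend on a choice of $s$.

Finally, let $s<1$ bound $\Omega$, and let $\rho=1/(1-s)$. By \eqref{coord} and Corollary \ref{poly}, the coordinates of $f_1^k$ are rational functions of $t$ with a pole of order at most $\rho k+O(1)$ at $t=\infty$. It follows that
\[
k\cdot\pole_P(f_1)\le\rho k\cdot\pole_P(t)+O(1)\qquad(k\to\infty).
\]
Dividing by $k$ gives \eqref{growth}.
\end{proof}

\section{The index of an admissible curve}

In this section we fix an admissible curve $X$. Since $w$ is finite, it has a pole of some order $m_P\ge1$ at each point $P$ at infinity. It has exactly $N=\sum_Pm_P$ zeros.

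\begin{theo}\label{index}
There is an integer $h\ge2$ such that $\pole_P(\omega)=hm_P+1$ at every point $P$ at infinity.
\end{theo}

We call $h$ the \emph{index} of $X$.

\subsection{Poles of the iterated primitives}
Put $e_P=\max\{0,\pole_P(\omega)-1\}$.

\begin{lemm}\label{poles}
We have $\pole_P(w_j)\le m_P+je_P$. Suppose $e_P>0$, and in a local parameter $\xi$ at $P$ write
\[
w=\alpha\,\xi^{-m_P}+\cdots,\qquad\omega=-(\beta\,\xi^{-e_P}+\cdots)\frac{d\xi}{\xi}.
\]
Then
\begin{equation}\label{lead}
w_j=\frac{\alpha\beta^j}{\prod_{i=1}^j(m_P+ie_P)}\;\xi^{-m_P-je_P}+\cdots .
\end{equation}
Moreover, $e_P\ge2m_P$ for at least one $P$.
\end{lemm}

\begin{proof}
The first two assertions follow by induction from $dw_{j+1}=w_j\omega$. By \eqref{germ}, $w_1$ vanishes to order exactly $3$ at each zero of $w$. Hence $3N\le\sum_P(m_P+e_P)$, which gives the last assertion.
\end{proof}

\subsection{Reduction modulo $p$}

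\begin{proof}[Proof of Theorem \ref{index}]
Let $h=\max_Pe_P/m_P$, and let $P_0$ be a point where the maximum is attained. By Lemma \ref{poles}, $h\ge2$. Write $h=b/a$ with $a,b$ coprime positive integers, so that $(m_{P_0},e_{P_0})=(ka,kb)$ for an integer $k$. We must show that $a=1$ and that $e_P=hm_P$ for all $P$.

We first choose a model. There are a finitely generated subring $S\subset\CC$, smooth over $\ZZ$, and a smooth projective model $\bar X_S$ of $\bar X$ with geometrically connected fibers, such that:
\begin{enumerate}
\item[(a)] the zeros $q$ of $w$ and the points $P$ at infinity extend to pairwise disjoint sections;
\item[(b)] $w$ and $\omega$ are regular on the affine scheme $X_S=\bar X_S\setminus\bigcup P$;
\item[(c)] there is a local parameter $\xi$ along $P_0$ for which the coefficients $\alpha,\beta$ of Lemma \ref{poles} are units of $S$.
\end{enumerate}
Only finitely many data are involved here. All the $w_j$ are nevertheless defined over the fraction field of $S$. Indeed, $w_{j+1}$ is the unique regular function that vanishes at the zeros of $w$ and has differential $w_j\omega$, and by induction these are linear equations over that field.

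All but finitely many primes are non-invertible in $S$. By Dirichlet's theorem we can choose such a prime $p>a$ with $p\equiv a\pmod b$. Let $O$ be the localization of $S$ at a minimal prime over $p$. It is a discrete valuation ring; let $\varpi$ be a uniformizer and $\mathbf k$ the residue field. Let $B$ be the coordinate ring of $X_O$. Then $w\in B$, and $w_j\in B[1/\varpi]$ for all $j$.

Put $j_0=(p-a)/b$. Then $m_{P_0}+j_0e_{P_0}=kp$. By \eqref{lead} and (c), the leading coefficient of $w_{j_0}$ at $P_0$ is not in $O$. The Laurent coefficients of an element of $B$ along $P_0$ all lie in $O$, so $w_{j_0}\notin B$. Let $j$ be the least index with $w_j\notin B$. Then $1\le j\le j_0$.

Let $\nu\ge1$ be the least integer such that $v=\varpi^\nu w_j$ lies in $B$. Its reduction $\bar v$ is a non-zero regular function on $X_{\mathbf k}$. We have $dv=\varpi^\nu w_{j-1}\omega$ and $w_{j-1}\in B$. Therefore
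\[
d\bar v=0 .
\]
The function $v$ vanishes along each of the $N$ sections $q$. By (a), $\bar v$ vanishes at $N$ distinct rational points. Since $d\bar v=0$, the order of each of these zeros is divisible by $p$. On the other hand, the pole of $\bar v$ at the reduction of $P$ has order at most $m_P+je_P$. The divisor of $\bar v$ on $\bar X_{\mathbf k}$ has degree zero, so
\begin{equation}\label{count}
pN\le\sum_P(m_P+je_P)\le\sum_P(m_P+j_0hm_P)=N(1+j_0h)=\frac{pN}{a}.
\end{equation}
Hence $a=1$, and $h$ is an integer. Both inequalities in \eqref{count} are then equalities, which forces $e_P=hm_P$ for every $P$.
\end{proof}

\subsection{Examples}
The examples in this subsection are not used later.

First, the condition that every zero of $w$ be fixed by $\iota$ cannot be dropped. On $\CC^*$, take $\iota(\zeta)=\zeta^{-1}$, $w=\zeta^2-\zeta^{-2}$ and $\omega=d(\zeta^5+\zeta^{-5})$. All the $w_j$ exist, since the exponents that occur are $\pm2$ modulo $5$, and yet $e_P/m_P=5/2$. Here the zeros $\zeta=\pm\sqrt{-1}$ are not fixed.

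Second, admissible curves are plentiful. Let $G\subset GL(V)$ be an irreducible well-generated complex reflection group of rank $\ell$. Its basic invariants $I_1,\dots,I_\ell$ can be chosen so that $I_\ell$ has the largest degree and the discriminant is monic of degree $\ell$ in $I_\ell$ (see \cite{Be}). Suppose that some reflecting hyperplane $\{w=0\}$ has pointwise stabilizer $\{1,\iota\}$. For general constants $t_i$, let
\[
X=\{I_1=t_1,\dots,I_{\ell-1}=t_{\ell-1}\}\subset V,\qquad\omega=dI_\ell .
\]
The line $X/G$ meets the discriminant transversally in $\ell$ points. So $X$ is smooth, and condition (3) of Definition \ref{adm} holds. Because the discriminant is monic, loops in this line generate the fundamental group of its complement, so $X$ is connected. For the same reason $I_1,\dots,I_{\ell-1},w$ have no common zero but the origin, so $w$ is finite on $X$.

The multiplicity of $V^*$ in $H^0(X)-H^1(X)$ is $\ell(1-\ell)+\ell(\ell-1)=0$. Hence $V^*$ does not occur in $H^1(X)$. A regular $1$-form of isotypic type $V^*$ thus has a unique primitive of that type, and this defines the $w_j$. So $X$ is admissible, and its index is $\deg I_\ell$.

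\section{Comparison with Witten's top Chern class}

\subsection{The leading term}
Let $X$ be an admissible curve of index $h$. By Theorem \ref{index}, at each point $P$ at infinity there is a constant $\epsilon_P\ne0$ with
\[
\omega=(\epsilon_P+o(1))\,w^h\,\frac{dw}{w},
\]
where $o(1)$ stands for a function vanishing at $P$. We define
\[
\Gamma_k(X)=\sum_Pm_P\,\epsilon_P^{\,k},\qquad
\theta_h(\mu)=\prod_{a}\prod_{i=1}^{\mu_a}\frac1{1+ih}.
\]

\begin{prop}\label{top}
We have $[\Omega^X_g]_d\equiv0$ for $d>D^h_g$. If $k=(2g-2)/h$ is an integer, then for every $\mu$ with $|\mu|=k-1=g-2-D^h_g$,
\[
\langle\Omega^X_gK_\mu\rangle_g=\tfrac12\,C_{g,\mu}\,\theta_h(\mu)\,\Gamma_k(X).
\]
\end{prop}

\begin{proof}
The form $\eta=f_\mu\omega/w^{2g-2}$ is regular on $X$ away from the zeros of $w$. Its residue at such a zero is twice its residue in the coordinate $t=w^2$. Proposition \ref{residue} and the residue theorem give
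\[
\langle\Omega^X_gK_\mu\rangle_g=-\tfrac12\,C_{g,\mu}\sum_P\Res_P\eta .
\]
Integrating $dw_{j+1}=w_j\omega$ at $P$, we find $f_j=(\theta_h(j)\epsilon_P^j+o(1))w^{jh}$. Hence
\[
\eta=\bigl(\theta_h(\mu)\,\epsilon_P^{|\mu|+1}+o(1)\bigr)\,w^{(|\mu|+1)h-(2g-2)}\,\frac{dw}{w}.
\]
Let $d=g-2-|\mu|$. The exponent of $w$ equals $h(D^h_g-d)$. If $d>D^h_g$ it is negative, and $\eta$ is regular at $P$. If $d=D^h_g$, then $\Res_P\eta=-m_P\,\theta_h(\mu)\,\epsilon_P^{\,k}$.
\end{proof}

Thus the dependence of the leading term on $\mu$ involves $X$ only through its index.

\subsection{The $r$-spin class}
Let $r\ge2$, and let $(\,\cdot\,)_m$ denote the rising factorial. Put
\[
\mathbf B_r(z)=\sum_{m\ge0}\frac{(\frac12-\frac1r)_m(\frac12+\frac1r)_m}{m!}\Bigl(-\frac z4\Bigr)^m,
\qquad\sigma_i=(-1)^{i-1},\qquad s_i=\sin\frac{i\pi}{r}.
\]
We use the following result of \cite[\S0.7, \S2]{PPZ2}, with their parameter $\phi$ equal to $1$. The shift of the $r$-spin theory along $re_{r-2}$ has components of degree at most $D^r_g$ on $\barM_g$, and its component of degree $D_g^r$ is $W^r_g$. Its restriction to $M_g$ is
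\begin{equation}\label{ppz}
\Omega^r_g=\sum_{i=1}^{r-1}\Bigl(\frac{r\sigma_i}{2s_i^2}\Bigr)^{g-1}\kappa\bigl(\mathbf B_r(\sigma_iz)\bigr).
\end{equation}

\begin{lemm}\label{witten}
Suppose $k=(2g-2)/r$ is an integer. There is a number $\Gamma^r_g>0$ such that, for every $\mu$ with $|\mu|=k-1$,
\[
\langle W^r_gK_\mu\rangle_g=\tfrac12\,C_{g,\mu}\,\theta_r(\mu)\,\Gamma^r_g .
\]
In particular $W^r_g|_{M_g}\not\equiv0$.
\end{lemm}

\begin{proof}
For $1\le i\le r-1$, let $X_i=\CC^*$, with
\[
\iota(\zeta)=\zeta^{-1},\qquad w=\sqrt r\,s_i\,(\zeta-\zeta^{-1}),\qquad\omega=\sigma_i\,d(\zeta^r+\zeta^{-r}).
\]
Suppose $w_j$ is an anti-invariant Laurent polynomial whose exponents are $\pm1$ modulo $r$. Then $w_j\omega$ has no residue, and its primitive without constant term is of the same kind. This defines all the $w_j$. So $X_i$ is admissible, of index $r$.

We identify its germs. Since $(2m+1)!!=2^m(\frac32)_m$, the series $A(z)=\mathbf B_r(\sigma_iz)$ has
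\[
\widehat A(x)={}_2F_1\bigl(\tfrac12-\tfrac1r,\tfrac12+\tfrac1r;\tfrac32;-\sigma_ix/8\bigr).
\]
Recall that ${}_2F_1(\frac{1-\nu}2,\frac{1+\nu}2;\frac32;\sin^2\vartheta)=\sin(\nu\vartheta)/(\nu\sin\vartheta)$. Take $\nu=2/r$ and $\zeta=e^{2\sqrt{-1}\vartheta/r}$. For the $i$-th summand of \eqref{ppz} we obtain
\[
x=-8\sigma_i\sin^2\vartheta=2\sigma_i(\zeta^r+\zeta^{-r}-2),\qquad
t=\frac{2s_i^2}{r\sigma_i}\,x\widehat A^{\,2}=rs_i^2(\zeta-\zeta^{-1})^2 .
\]
As $\omega=dx/2$, this is the germ of $X_i$ at $\zeta=1$. The substitution $\zeta\mapsto-\zeta$ shows that the germ at $\zeta=-1$ is the $(r-i)$-th summand. Hence $\Omega^r=\frac12\sum_i\Omega^{X_i}$.

On $X_i$ we have $\epsilon_\infty=\sigma_ir(\sqrt r\,s_i)^{-r}$ and $\epsilon_0=(-1)^r\epsilon_\infty$. Since $rk=2g-2$ is even, Proposition \ref{top} gives the stated formula with
\[
\Gamma^r_g=r^{k-g+1}\sum_{i=1}^{r-1}(-1)^{(i-1)k}s_i^{2-2g}.
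\]
This is positive when $k$ is even. When $k$ is odd, $r=2l$ is even. With $u_i=s_i^{2-2g}$, the sum is then $\sum_{i<l}(-1)^{i-1}2u_i+(-1)^{l-1}u_l$. It is positive because $u_1>\dots>u_l>0$.
\end{proof}

\subsection{The proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Omega=\sum c'_a\Omega^{X_a}$ as in Proposition \ref{alg}. Let $h_a$ be the index of $X_a$, and let $h=\max h_a$. By Theorem \ref{index}, $h$ is an integer and $h\ge2$.

Since $D^{h_a}_g\le D^h_g$, Proposition \ref{top} gives (2). In particular the slope is at most $1-2/h$. Conversely, let $s<1$ bound $\Omega$. At a point $P$ at infinity of a curve $X_a$ of index $h$, we have $\pole_P(f_1)=hm_P$ by \eqref{lead}, and $\pole_P(t)=2m_P$. Then \eqref{growth} says that $s\ge1-2/h$. This gives (1).

Suppose $D=D^h_g$ is an integer, so that $k=(2g-2)/h$ is an integer. Put
\[
\Gamma_k=\sum_{h_a=h}c'_a\,\Gamma_k(X_a).
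\]
The curves of smaller index contribute nothing in degree $D$. So Proposition \ref{top} gives $\langle\Omega_gK_\mu\rangle_g=\frac12C_{g,\mu}\theta_h(\mu)\Gamma_k$ for all $\mu$ with $|\mu|=g-2-D$. By Lemma \ref{witten},
\[
[\Omega_g]_D\equiv\gamma_g\,W^h_g|_{M_g},\qquad\gamma_g=\Gamma_k/\Gamma^h_g,
\]
and $\gamma_g$ is unique because $W^h_g|_{M_g}\not\equiv0$.

Now let all $c_i$ be positive, and take $g=hl+1$, so that $k=2l$. Then $\Gamma_{2l}$ is a non-empty combination, with positive coefficients, of the $l$-th powers of the non-zero numbers $\epsilon_P^2$. By the Vandermonde determinant it cannot vanish for all large $l$. This gives (3).

Finally, by Lemma \ref{witten} and its proof, the family \eqref{ppz} has slope $1-2/r$. So every $h\ge2$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cohft}]
Let $\tau$ be the given vector. The shifted theory has
\[
\Lambda^\tau_{g,0}=\sum_{m\ge0}\frac1{m!}\,\pi_{m*}\Lambda_{g,m}(\tau,\dots,\tau).
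\]
Each insertion of $\tau$ lowers the degree of the push-forward by at least a fixed positive amount. So the sum is finite, its components have degree at most $\hat c(g-1)$, and its component of that degree is $\Lambda_{g,0}$. By Teleman's theorem, $\Omega_g=\Lambda^\tau_{g,0}|_{M_g}$ is an exponential family.

We have $\hat c\ge0$, since some $\Lambda_{g,0}$ is non-zero. Thus $\hat c$ bounds $\Omega$, and Theorem \ref{main}(1) gives an integer $h\ge2$ with $1-2/h\le\hat c$. In a genus where $\Lambda_{g,0}|_{M_g}\not\equiv0$, Theorem \ref{main}(2) gives $\hat c(g-1)\le D^h_g$. Hence $\hat c=1-2/h$. The last assertion follows from Theorem \ref{main}(3) when $D^h_g$ is an integer; otherwise both classes are zero.
\end{proof}

\end{document}
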